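\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,stmaryrd,hyperref}

\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\ca}{ca}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\jac}{jac}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\D}{\mathsf{D}}
\newcommand{\sg}{\mathsf{sg}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{chunk}[theorem]{}

\title[Jacobian minors and the singularity category]{Jacobian minors and annihilators of the singularity category}
\author{Claude}
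\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be an equidimensional quotient of a polynomial ring or a power series ring over a perfect field. We give a short proof of Liu's theorem that the Jacobian ideal of $R$ and the annihilator of the singularity category of $R$ have the same radical. Differentiating the matrices in a free resolution over the ambient regular ring produces explicit annihilators, in the affine and the complete case at once. Neither strong generation nor Noether differents are needed. The same computation recovers the corresponding result for the cohomological annihilator.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{singularity category} $\D_{\sg}(R)$ of a commutative noetherian ring $R$, due to Buchweitz \cite{Buchweitz} and Orlov \cite{Orlov}, is obtained from the bounded derived category of finitely generated $R$-modules by making the perfect complexes zero. The elements of $R$ that act as zero on this category form an ideal $\ann_R\D_{\sg}(R)$. The purpose of this article is to give an elementary proof of the following theorem of Liu \cite[Theorem 1.1]{Liu}, which compares this ideal with the Jacobian ideal $\jac(R)$.

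\begin{theorem}\label{t1} (see \ref{main})
Assume that $R$ is equidimensional, and that it is a finitely generated algebra over a perfect field or an equicharacteristic complete local ring whose residue field is perfect. Then
$$
\sqrt{\jac(R)}=\sqrt{\ann_R\D_{\sg}(R)}.
$$
Consequently, $\jac(R)^s\subseteq\ann_R\D_{\sg}(R)$ for some integer $s$.
\end{theorem}

By the Jacobian criterion, $\jac(R)$ defines the singular locus. The difficulty is to find, for each regular prime $\p$, a single element outside $\p$ that annihilates all objects of $\D_{\sg}(R)$. Liu obtains it from a strong generator of the bounded derived category, whose existence is a theorem of Iyengar and Takahashi \cite[Corollary 7.2]{IT2016}, together with a localization theory for $\D_{\sg}(R)$.

One can instead use that a power of $\jac(R)$ annihilates $\Ext_R^{\dim R+1}(-,-)$. This is due to Wang \cite[Theorem 5.4]{Wang} for the complete rings above, and to Iyengar and Takahashi \cite[Theorems 1.1 and 4.2]{IT2021} for equidimensional rings of both kinds; see also Kimura \cite{Kimura}. The argument in \cite{IT2021} is the shortest earlier one we know that covers both cases. It writes $\jac(R)$ as a sum of K\"ahler differents over Noether normalizations $A\subseteq R$ and compares these with Noether differents. A flatness theorem for separable algebras then compares the latter with derived Noether differents, defined by means of the DG algebra $R\otimes^{\mathbf L}_AR$.

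We replace these steps by a computation with matrices, which gives the following result.

\begin{proposition}\label{t2} (see \ref{explicit})
Let $R=S/I$, where $S$ is a commutative noetherian ring of global dimension at most $n$, and let $0\leq h\leq n$. Let $f_1,\ldots,f_h\in I$ and let $D_1,\ldots,D_h$ be derivations of $S$. If $c\in S$ annihilates $\Tor_i^S(R,-)$ for all $i>h$, then
$$
c^{\,n-h}\det\bigl(D_j(f_i)\bigr)\in\ann_R\D_{\sg}(R).
$$
\end{proposition}

The proof has two steps. For a finitely generated $R$-module $M$, multiplication by the determinant on $M$ factors through $R\otimes_S\Omega^h_S(M)$ (Lemma \ref{factor}), and $c^{\,n-h}$ annihilates this last module in $\D_{\sg}(R)$ (Lemma \ref{descend}). At a regular prime, both $c$ and the determinant can be chosen to be units, and Theorem \ref{t1} follows. Apart from textbook commutative algebra, the article is self-contained. In Section \ref{section ca} we show that the same two steps prove the theorem of Wang and Iyengar--Takahashi for finitely generated modules.

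The operators in the first step are well known. Differentiating the equation of a matrix factorization is the usual proof that the Jacobian ideal annihilates the singularity category of a hypersurface; see \cite[Remark 2.2]{DM}. The derivative of the differential of a complex represents its Atiyah class; see \cite{AL}. Products of null-homotopies on free resolutions were used by Eisenbud and Green \cite{EG}. Closest to Lemma \ref{factor} is the work of Dyckerhoff and Murfet \cite{DM} and Murfet \cite{Murfet}, who combine null-homotopies and Atiyah classes into idempotents and Clifford actions on a matrix factorization reduced modulo a quasi-regular sequence. Our contribution is to apply this device modulo an arbitrary ideal and to control the resulting error by the element $c$. We have not found Proposition \ref{t2} or this proof of Theorem \ref{t1} in the literature.

\section{Notation and Terminology}

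All rings are commutative and noetherian, and complexes are graded homologically. We write $\Omega^i_S(M)$ for an $i$-th syzygy of an $S$-module $M$, with $\Omega_S^0(M)=M$.

\begin{chunk}\label{sing}
\textbf{Singularity category.} Let $\D^f(R)$ be the bounded derived category of finitely generated $R$-modules, with shift functor $\Sigma$. Its Verdier quotient by the thick subcategory of perfect complexes is the $R$-linear triangulated category $\D_{\sg}(R)$. A finitely generated module is zero in $\D_{\sg}(R)$ exactly when its projective dimension is finite. Every object of $\D_{\sg}(R)$ is isomorphic to a shift of a finitely generated module: take a resolution by finitely generated projective modules and truncate it brutally beyond its homology.
\end{chunk}

\begin{chunk}\label{ann}
\textbf{Annihilators.} For an object $X$ of $\D_{\sg}(R)$, set
$$
\ann_RX=\{r\in R\mid r\cdot\id_X=0\text{ in }\D_{\sg}(R)\}.
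$$
This is the annihilator of the endomorphism ring of $X$ in $\D_{\sg}(R)$, and we use the notation in this sense even when $X$ is a module. The ideal $\ann_R\D_{\sg}(R)$ is the intersection of all the $\ann_RX$. By \ref{sing}, it suffices to let $X$ range over finitely generated modules.

An exact triangle $X\xrightarrow{u}Y\xrightarrow{v}Z\to\Sigma X$ gives
\begin{equation}\label{triangle}
\ann_RX\cdot\ann_RZ\subseteq\ann_RY.
\end{equation}
Indeed, if $b\in\ann_RZ$, then $bv=0$, so $b\cdot\id_Y=uw$ for some $w\colon Y\to X$. For $a\in\ann_RX$ we get $ab\cdot\id_Y=u(a\cdot\id_X)w=0$.
\end{chunk}

\begin{chunk}\label{jacobian}
\textbf{Jacobian ideal.} Let $k$ be a field, let $S$ be $k[x_1,\ldots,x_n]$ or $k\llbracket x_1,\ldots,x_n\rrbracket$, and let $R=S/I$ for a proper ideal $I=(g_1,\ldots,g_m)$ of height $h=n-\dim R$. The ring $S$ is regular of global dimension $n$. The ideal $\jac(R)$ of $R$ is generated by the $h\times h$ minors of the matrix $(\partial g_i/\partial x_j)$, the empty determinant being $1$. Each ring in Theorem \ref{t1} has such a presentation with $k$ perfect; in the complete case this is Cohen's structure theorem.

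The ring $R$ is \emph{equidimensional} precisely when all minimal primes of $I$ have height $h$. In that case, for a prime $\p$ of $R$ with preimage $\q$ in $S$,
\begin{equation}\label{dimension}
\dim R_\p=\dim S_\q-h.
\end{equation}
\end{chunk}

\section{Derivations and annihilators of modules}\label{section key}

In this section, $S$ is a ring of global dimension at most $n$, and $R=S/I$ for an ideal $I$ of $S$. An element of $S$ and its image in $R$ are denoted by the same letter.

\begin{chunk}\label{setup}
Let $M$ be a finitely generated $R$-module. Choose a resolution $(F,\varphi)$ of $M$ by free $S$-modules of finite rank; it may have infinite length. Set
$$
G=F/IF,\qquad H_i=\mathrm H_i(G),\qquad C_i=\coker(G_{i+1}\to G_i).
$$
Thus $H_i=\Tor_i^S(R,M)$ is a submodule of $C_i=R\otimes_S\Omega_S^i(M)$, and $H_0=C_0=M$. Since $\Omega^n_S(M)$ is projective over $S$, the module $C_n$ is projective over $R$.
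\end{chunk}

\begin{lemma}\label{factor}
Let $f_1,\ldots,f_h\in I$, let $D_1,\ldots,D_h\colon S\to S$ be derivations, and set $\Delta=\det(D_j(f_i))$. Then multiplication by $\Delta$ on $M$ is a composite of $R$-linear maps $M\to C_h\to M$.
\end{lemma}

\begin{proof}
As $f_i$ annihilates $M$, there is an $S$-linear map $\sigma_i\colon F\to F$ of degree $1$ with
\begin{equation}\label{homotopy}
\varphi\sigma_i+\sigma_i\varphi=f_i\cdot\id_F.
\end{equation}
Fix bases of the free modules in $F$, and apply derivations to matrices entry by entry. Then $\lambda_j=D_j(\varphi)$ is an $S$-linear map $F\to F$ of degree $-1$. Applying $D_j$ to $\varphi^2=0$ and to (\ref{homotopy}) gives
\begin{align*}
\lambda_j\varphi+\varphi\lambda_j&=0,\\
\lambda_j\sigma_i+\sigma_i\lambda_j&=D_j(f_i)\cdot\id_F-\varphi D_j(\sigma_i)-D_j(\sigma_i)\varphi.
\end{align*}
Modulo $I$, the maps $\sigma_i$ and $\lambda_j$ therefore anticommute with the differential of $G$. So they induce $R$-linear endomorphisms of $\bigoplus_rC_r$ that preserve $\bigoplus_rH_r$, and
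$$
\lambda_j\sigma_i+\sigma_i\lambda_j=D_j(f_i)\qquad\text{on }\bigoplus\nolimits_rH_r.
$$
We claim that the composite
$$
M=C_0\xrightarrow{\ \sigma_1\cdots\sigma_h\ }C_h\xrightarrow{\ \lambda_h\cdots\lambda_1\ }C_0=M
$$
is multiplication by $\Delta$. This is clear for $h=0$. Let $h>0$ and $z\in M=H_0$. Since $\lambda_1z\in H_{-1}=0$, moving $\lambda_1$ to the right yields
$$
\lambda_1\sigma_1\cdots\sigma_hz=\sum_{i=1}^h(-1)^{i-1}D_1(f_i)\,\sigma_1\cdots\widehat{\sigma_i}\cdots\sigma_hz.
$$
Now apply $\lambda_h\cdots\lambda_2$. By induction on $h$, the right side becomes
$$
\sum_{i=1}^h(-1)^{i-1}D_1(f_i)\det\bigl(D_j(f_l)\bigr)_{j\neq1,\,l\neq i}\cdot z,
$$
which is $\Delta z$ by Laplace expansion.
\end{proof}

\begin{lemma}\label{descend}
Let $0\leq h\leq n$. If $c\in S$ satisfies $cH_i=0$ for all $i>h$, then $c^{\,n-h}\in\ann_RC_h$.
\end{lemma}

\begin{proof}
Let $B_i$ be the image of $G_{i+1}\to G_i$. There are exact sequences of $R$-modules
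\begin{equation}\label{sequences}
0\to B_i\to G_i\to C_i\to0,\qquad 0\to H_{i+1}\to C_{i+1}\to B_i\to0.
\end{equation}
As $G_i$ is free, the first gives $C_i\cong\Sigma B_i$ in $\D_{\sg}(R)$. The second gives an exact triangle $C_{i+1}\to B_i\to\Sigma H_{i+1}\to\Sigma C_{i+1}$. Hence, by (\ref{triangle}),
$$
c\cdot\ann_RC_{i+1}\subseteq\ann_RB_i=\ann_RC_i\qquad\text{for }i\geq h.
$$
Since $C_n$ is projective, $\ann_RC_n=R$, and descending induction finishes the proof.
\end{proof}

\begin{proposition}\label{explicit}
Let $0\leq h\leq n$ and let $\Delta$ be as in Lemma \ref{factor}. If $c\in S$ annihilates $\Tor^S_i(R,-)$ for all $i>h$, then $c^{\,n-h}\Delta\in\ann_R\D_{\sg}(R)$.
\end{proposition}

\begin{proof}
Let $M$ be a finitely generated $R$-module. By Lemma \ref{factor}, $c^{\,n-h}\Delta\cdot\id_M$ factors through $c^{\,n-h}\cdot\id_{C_h}$, which is zero in $\D_{\sg}(R)$ by Lemma \ref{descend}. This suffices by \ref{ann}.
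\end{proof}

\section{Annihilators of the singularity category}

Like the earlier proofs of Theorem \ref{t1}, ours uses the classical Jacobian criterion; see \cite[Corollary 16.20]{Eisenbud} for polynomial rings and \cite{Nagata} for power series rings. In \cite{Liu}, the complete case is deduced with the help of Wang's annihilation theorem. We recall a standard direct argument, to make clear that no such result enters here.

\begin{lemma}[Jacobian criterion]\label{criterion}
In the setting of \ref{jacobian}, assume that $k$ is perfect and $R$ is equidimensional. For a prime $\p$ of $R$, the ring $R_\p$ is regular if and only if $\jac(R)\nsubseteq\p$.
\end{lemma}

\begin{proof}
Let $\q\subseteq S$ be the preimage of $\p$, let $K$ be its residue field, and set $e=\dim S/\q$. Taking gradients defines a $K$-linear map $\delta\colon\q S_\q/\q^2S_\q\to K^n$ whose source has dimension $n-e$. We show that $\delta$ is injective, that is, that the space $V\subseteq K^n$ of vectors orthogonal to its image has dimension at most $e$.

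For $a\in V$, the derivation $\sum_ja_j\,\partial/\partial x_j\colon S\to K$ kills $\q$, so it induces a derivation $D_a$ of $K$ with $D_a(x_j)=a_j$. It is enough to find $e$ elements of $K$ whose images under $D_a$ determine $D_a$. The domain $S/\q$ is finite over a subring $k[y_1,\ldots,y_e]$, respectively $k\llbracket y_1,\ldots,y_e\rrbracket$; let $L$ be the fraction field of this subring. In characteristic zero the $y_i$ will do, by the chain rule and the separability of $K/L$. In characteristic $p$, the Frobenius map gives $[K:L]=[K^p:L^p]$, so $[K:K^p]=[L:L^p]=p^e$ because $k$ is perfect. Then $K$ is generated over $K^p$ by $e$ elements, and these will do.

As $\delta$ is injective, the rank $r$ of the Jacobian matrix over $K$ is the dimension of the image of $I$ in $\q S_\q/\q^2S_\q$. So $R_\p$ has embedding dimension $\dim S_\q-r$. By (\ref{dimension}), $r\leq h$, with equality exactly when $R_\p$ is regular.
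\end{proof}

\begin{theorem}\label{main}
In the setting of \ref{jacobian}, assume that $k$ is perfect and $R$ is equidimensional. For a prime $\p$ of $R$, the following are equivalent.

(1) $\jac(R)\nsubseteq\p$.

(2) $R_\p$ is regular.

(3) $\ann_R\D_{\sg}(R)\nsubseteq\p$.

\noindent Hence $\sqrt{\jac(R)}=\sqrt{\ann_R\D_{\sg}(R)}$, and some power of $\jac(R)$ annihilates $\D_{\sg}(R)$.
\end{theorem}

\begin{proof}
$(1)\Leftrightarrow(2)$ is Lemma \ref{criterion}.

$(2)\Rightarrow(3)$: Let $\q\subseteq S$ be the preimage of $\p$. By (1), some $h\times h$ minor $\Delta$ of the Jacobian matrix lies outside $\q$. The Auslander--Buchsbaum formula and (\ref{dimension}) give
$$
\pd_{S_\q}R_\p=\depth S_\q-\depth R_\p=\dim S_\q-\dim R_\p=h.
$$
So the finitely generated $S$-module $W=\Omega_S^h(R)$ is free at $\q$. A surjection $S^t\to W$ thus splits at $\q$, and clearing denominators gives $c\in S\setminus\q$ such that $c\cdot\id_W$ factors through $S^t$. This $c$ annihilates $\Tor^S_{i-h}(W,-)\cong\Tor_i^S(R,-)$ for all $i>h$. By Proposition \ref{explicit}, $c^{\,n-h}\Delta$ lies in $\ann_R\D_{\sg}(R)$, and it does not lie in $\p$.

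$(3)\Rightarrow(2)$: Choose $a\in\ann_R\D_{\sg}(R)$ outside $\p$. Localization is exact and preserves perfect complexes, so it induces an $R$-linear functor $\D_{\sg}(R)\to\D_{\sg}(R_\p)$. Applying it to $a\cdot\id_{R/\p}=0$ shows that the unit $a$ of $R_\p$ annihilates the residue field of $R_\p$ in $\D_{\sg}(R_\p)$. The residue field therefore has finite projective dimension, and $R_\p$ is regular by the theorem of Auslander, Buchsbaum, and Serre \cite[Theorem 2.2.7]{BH}.

The two ideals are contained in the same primes, so their radicals agree. The last assertion follows because $\jac(R)$ is finitely generated.
\end{proof}

\begin{remark}
In the setting of \ref{jacobian}, with $k$ arbitrary, suppose that $R$ is equidimensional and Cohen--Macaulay. The computation above gives $\pd_{S_\q}R_\p=h$ for every $\p$, so one can take $c=1$ in Proposition \ref{explicit}. Thus $\jac(R)$ itself annihilates $\D_{\sg}(R)$, which recovers the Cohen--Macaulay case of \cite[Theorem 4.2]{IT2021}.
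\end{remark}

\section{Comparison with the cohomological annihilator}\label{section ca}

This section is not needed for Theorem \ref{t1}. Following \cite{IT2016}, let $\ca^j(R)$ be the ideal of elements that annihilate $\Ext_R^j(M,N)$ for all finitely generated $R$-modules $M$ and $N$. Part (2) below is known; see \cite[Theorem 5.4]{Wang}, \cite[Theorem 1.1]{IT2021}, and \cite{Kimura}.

\begin{proposition}\label{ca}
(1) Under the hypotheses of Proposition \ref{explicit}, one has
$$
c^{\,n-h}\Delta\in\ca^{n-h+1}(R).
$$

(2) Under the hypotheses of Theorem \ref{main}, with $d=\dim R$, one has
$$
\sqrt{\ca^{d+1}(R)}=\sqrt{\jac(R)}=\sqrt{\ann_R\D_{\sg}(R)}.
$$
\end{proposition}

\begin{proof}
(1) Keep the notation of \ref{setup}, and let $N$ be an $R$-module. For $j\geq2$, the sequences (\ref{sequences}) give an exact sequence
$$
\Ext_R^{j-2}(H_{i+1},N)\to\Ext_R^j(C_i,N)\to\Ext_R^{j-1}(C_{i+1},N).
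$$
Starting from the projective module $C_n$, descending induction shows that $c^{\,n-i}$ annihilates $\Ext_R^{n-i+1}(C_i,N)$ for $h\leq i\leq n$. Take $i=h$ and apply Lemma \ref{factor}.

(2) Here $n-h=d$. If $R_\p$ is regular, then the element $c^d\Delta\notin\p$ from the proof of Theorem \ref{main} lies in $\ca^{d+1}(R)$, by (1). Conversely, if $\ca^{d+1}(R)\nsubseteq\p$, then $\Ext_R^{d+1}(R/\p,R/\p)_\p=0$. The residue field of $R_\p$ then has finite projective dimension, so $R_\p$ is regular. Now apply Theorem \ref{main}.
\end{proof}

We finish with a ring that is not Cohen--Macaulay, for which the factor $c^{\,n-h}$ in Proposition \ref{ca} cannot be omitted.

\begin{example}
Let $S=k\llbracket x,y\rrbracket$ and $R=S/(x^5,xy)$, so that $n=2$, $h=1$, and $\jac(R)=(x,y)$. The free resolution
$$
0\to S\xrightarrow{\left(\begin{smallmatrix}y\\-x^4\end{smallmatrix}\right)}S^2\xrightarrow{(x^5,\ xy)}S\to R\to0
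$$
shows that $x^4$ and $y$ annihilate $\Tor_i^S(R,-)$ for $i>1$. By Propositions \ref{explicit} and \ref{ca}, the ideal $(x^4,y)\jac(R)$ is contained in both $\ann_R\D_{\sg}(R)$ and $\ca^2(R)$. On the other hand, $x\notin\ca^2(R)$ by \cite[Example 5.1]{IT2021}.
\end{example}

\end{document}
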